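\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\refname}{\centering\small BIBLIOGRAPHY}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\quad}

\begin{document}

\begin{center}
\textbf{\large The Generalized Schur Theorem by Doubling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{\small A PROOF OF THE GENERALIZED SCHUR THEOREM}

Our starting point is a result of Schur \cite{Schur} from 1916.\footnote{All numbers are positive integers, and $[N]=\{1,\ldots,N\}$. A $t$-coloring of a set is a map from that set to $[t]$. The \emph{subset sums} of a sequence $a_1,\ldots,a_n$ are the numbers $\sum_{i\in I}a_i$ with $\emptyset\neq I\subseteq[n]$.}

\head{Theorem 1.} If $N$ is large enough in terms of $t$, then every $t$-coloring of $[N]$ gives the same color to some $a$, $b$ and $a+b$.

\medskip
Folkman, Rado and Sanders independently extended it to any number of summands (see \cite{Sanders,GRS}).

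\head{Theorem 2.} For all $t$ and $n$ there is a number $J(t,n)$ with the following property. For every $t$-coloring of $[J(t,n)]$ there are numbers $a_1,\ldots,a_n$, possibly with repetitions, whose subset sums all lie in $[J(t,n)]$ and all have the same color.

\medskip
We give a short proof in which one application of Ramsey's theorem leads from $n$ to $2n$. The closest earlier argument is that of Sanders \cite{Sanders}. From it we take the idea of making the color of an alternating sum depend only on its length, and then applying the induction hypothesis to the lengths. Our contribution is the way the new summands are built. Each old summand yields two, through the identity $(y-x)+(z-y)=z-x$ familiar from the usual proof of Theorem 1 \cite{GRS}.

Repetitions, which are also removed in \cite{Sanders}, can be disposed of at once.

\head{Corollary.} At the cost of enlarging $J(t,n)$, one can require $a_1<\cdots<a_n$ in Theorem 2.

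\head{Proof.} Apply Theorem 2 with $n(n+1)/2$ summands. List them in nondecreasing order and cut the list into consecutive blocks of lengths $1,2,\ldots,n$. The $n$ block sums increase strictly, and each of their subset sums is a subset sum of the list. $\Box$

\medskip
The only tool we need is Ramsey's theorem \cite{Ramsey} in its ordinary finite form.

\head{Ramsey's Theorem.} For all $q$ and all $k\geq r$ there is a number $N=R(k,r,q)$ such that, for every $q$-coloring of the $r$-subsets of $[N]$, some $k$-subset of $[N]$ has all its $r$-subsets of one color.\footnote{For completeness, here is the standard proof \cite{ER}, by induction on $r$. The case $r=1$ is the pigeonhole principle. For $r>1$ put $h=R(k,r-1,q)$ and $S_0=[N]$. For $i=1,\ldots,h$, let $x_i=\min S_{i-1}$, classify the other $y\in S_{i-1}$ by the list of colors of the $r$-sets $E\cup\{y\}$ with $E\subseteq\{x_1,\ldots,x_i\}$, and let $S_i$ be a largest class. Each step has at most $q^{2^h}$ classes, so for large $N$ some $y^*\in S_h$ survives. Give each $(r-1)$-subset $E$ of $\{x_1,\ldots,x_h\}$ the color of $E\cup\{y^*\}$. By construction this is also the color of $E\cup\{x_j\}$ whenever $x_j>\max E$. Hence the $k$-set supplied by the induction hypothesis works.}

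\head{Proof of Theorem 2.} Fix $t$. We can take $J(t,1)=1$, and surplus summands can be discarded, so it is enough to pass from $n$ to $2n$. Put
\[
m=J(t,n),\qquad N=R(5m,\,2m,\,t^m),
\]
and let $c$ be a $t$-coloring of $[N]$.

Each $2m$-subset $\{x_1<\cdots<x_{2m}\}$ of $[N]$ defines a $t$-coloring of $[m]$, namely
\[
k\longmapsto c\bigl((x_2-x_1)+(x_4-x_3)+\cdots+(x_{2k}-x_{2k-1})\bigr).
\]
(The sum lies in $[N]$, being positive and less than $x_{2k}$.) There are only $t^m$ colorings of $[m]$, so by Ramsey's theorem there is a $5m$-set $K\subseteq[N]$ whose $2m$-subsets all define the same coloring $c'$. Let $L$ consist of the $3m$ smallest elements of $K$. For $k\in[m]$, any $2k$ elements $x_1<\cdots<x_{2k}$ of $L$ are the first $2k$ elements of some $2m$-subset of $K$, and therefore
\begin{equation}\label{key}
c\bigl((x_2-x_1)+(x_4-x_3)+\cdots+(x_{2k}-x_{2k-1})\bigr)=c'(k).
\end{equation}

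By the choice of $m$ there are $a_1,\ldots,a_n$ whose subset sums all lie in $[m]$ and have one color $\ell$ under $c'$. Cut $L$ into $m$ consecutive triples $x<y<z$. Since $a_1+\cdots+a_n\leq m$, we can choose disjoint families $T_1,\ldots,T_n$ of these triples with $|T_i|=a_i$. Summing over the triples of $T_i$ (Figure 1), put
\[
u_i=\sum_{T_i}(y-x),\qquad v_i=\sum_{T_i}(z-y),\qquad\text{so that}\qquad u_i+v_i=\sum_{T_i}(z-x).
\]
Any subset sum $s$ of $u_1,v_1,\ldots,u_n,v_n$ is formed by taking one of these three expressions for each $i$ in a nonempty set $I\subseteq[n]$. It thus consists of exactly one difference from each of $\sum_{i\in I}a_i$ triples. The triples do not interlace, so $s\in[N]$ and \eqref{key} gives
\[
c(s)=c'\Bigl(\sum_{i\in I}a_i\Bigr)=\ell .
\]
Hence we may take $J(t,2n)=N$. $\Box$

\[
\underbrace{
\bullet\overset{u_1}{\longleftrightarrow}\bullet\overset{v_1}{\longleftrightarrow}\bullet
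\qquad
\bullet\overset{u_1}{\longleftrightarrow}\bullet\overset{v_1}{\longleftrightarrow}\bullet}_{T_1}
\qquad
\underbrace{
\bullet\overset{u_2}{\longleftrightarrow}\bullet\overset{v_2}{\longleftrightarrow}\bullet}_{T_2}
\]
\begin{center}
\small Figure 1. The case $a_1=2$, $a_2=1$. Each gap is labeled by the summand it enters.
\end{center}

\head{Remark.} The proof in \cite{Sanders} goes from $n-1$ to $n$ by inserting a new set that overlaps two old ones. It needs Theorem 1 as a base, an iterated Ramsey lemma, a rescaling to make the lengths divisible by $4$, two sign rules for alternating sums, and four cases according to which overlapping sets occur. None of these is needed above. Theorem 1 is simply the step from $1$ to $2$.

The textbook proof \cite{GRS} starts from van der Waerden's theorem. It proves by induction an auxiliary statement, in which the color of a sum depends only on its last summand, and then selects one color by the pigeonhole principle. Taylor's elementary proof \cite{Taylor} follows the same plan for unions of sets. There a monochromatic cube lemma, proved by its own induction, replaces van der Waerden's theorem, and the result is transferred to numbers at the end. Another short proof is due to Ne\v{s}et\v{r}il and R\"odl \cite{NR}.\footnote{I have not met the doubling step in the literature, but I was not able to consult the text of \cite{NR}.} The ultrafilter proof (see \cite{FB}) first requires an idempotent ultrafilter. The proof above uses no progressions, cubes or ultrafilters, and it has no auxiliary statement between Ramsey's theorem and the conclusion. The induction is on Theorem 2 itself, with $t$ fixed. The gain is in simplicity only: Taylor's argument gives much better bounds.

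\section{\small RELATED STATEMENTS}

The version for sets comes from the same construction, with the same $N$.

\head{Theorem 3.} For all $t$ and $n$ there is a number $N$ such that, for every $t$-coloring of the nonempty subsets of $[N]$, there are $n$ disjoint nonempty subsets whose nonempty unions all have the same color.

\head{Proof.} Take $m$ and $N$ as in the proof of Theorem 2 and repeat that argument. Read each difference $y-x$ as the interval $\{x+1,\ldots,y\}$, and each sum of differences as the corresponding disjoint union. The map $c'$ is still a coloring of the numbers in $[m]$, so Theorem 2 supplies $a_1,\ldots,a_n$. The $u_i$ and $v_i$ are now $2n$ disjoint nonempty sets, and every nonempty union of them has color $\ell$. $\Box$

\medskip
One might hope to drop the induction by writing all subset sums as alternating sums with the same number $k$ of differences. If the elements of $L$ are treated as independent symbols, this already fails for three summands. Their coefficient vectors $u,v,w$ would have all seven subset sums of squared length $2k$, whereas
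\[
|u+v+w|^2=|u+v|^2+|u+w|^2+|v+w|^2-|u|^2-|v|^2-|w|^2
\]
would give $2k=0$. This obstruction appears in \cite{FBL}, where it is credited to Leader and Sahasrabudhe.

The analogue of Theorem 2 for an infinite sequence, posed as a question in \cite{Sanders}, is Hindman's theorem \cite{Hindman}. Our argument does not give it, because each doubling replaces all the earlier summands.

\end{document}
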